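\documentclass{amsart}
\usepackage{amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\O{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Res{\mathrm{Res}}
\def\ord{\mathrm{ord}}
\def\rank{\mathrm{rank}}

\title[On Tate--Shafarevich groups over Galois number fields]
{On Tate--Shafarevich groups over \\ Galois number fields}
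\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the analogue of the class field tower problem for Tate--Shafarevich groups. We prove that there is an abelian variety over $\Q$ whose Tate--Shafarevich group is nonzero over every finite Galois extension of $\Q$. No condition is imposed on the degree, the Galois group or the ramification. If Tate--Shafarevich groups of elliptic curves are finite, we also find elliptic curves $E$ for which the $3$-rank of $\Sha(E/L)$ tends to infinity along the directed set of all Galois number fields $L$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ be an abelian variety over a number field. For a finite extension $L$ of that field, let
$$
\Sha(A/L):=\ker\Big(H^1(L,A)\to\prod_v H^1(L_v,A)\Big)
$$
be the Tate--Shafarevich group. Like an ideal class, an element of $\Sha(A/L)$ becomes trivial in a finite extension, where new elements may appear. Golod and Shafarevich \cite{GS} solved the class field tower problem by finding number fields with no finite extension of class number one. The corresponding question for $A$ is the following. Is there always a finite extension $L$ with $\Sha(A/L)=0$? For class groups it makes no difference to require $L$ to be Galois, because the top of a finite class field tower is Galois over its base. In this paper we answer the question for Galois extensions.

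Much is known about making $\Sha(A/L)$ large by a suitable choice of $L$. Clark and Sharif \cite{CS} did this for elliptic curves with extensions of any given degree greater than one, and Ouyang and Xie \cite{OX} did it for abelian varieties with cyclic extensions of prime degree (see also \cite{growth} for quadratic twists). Less is known when $L$ is given. A nonzero class survives in extensions of degree prime to its order, so the odd Jacobians of Poonen and Stoll \cite{PS}, for instance, have nonzero $\Sha$ over all extensions of odd degree. Dokchitser and Dokchitser \cite{DDtowers} use isogenies to force growth of Selmer groups in towers, and this gives growth of $\Sha$ when the Mordell--Weil rank is under control. Over an arbitrary $L$ no such control is available, and the difficulty is to show that rational points cannot account for the whole Selmer group.

Our main result is the following (see Corollary \ref{weil}).

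\begin{introthm}
\label{main1}
There is an abelian variety $A$ over $\Q$ such that, for every finite Galois extension $L/\Q$, the group $\Sha(A/L)$ has an element of order $2$ or $3$.
\end{introthm}

The variety $A$ is the Weil restriction of a product of two elliptic curves. Let $\O$ be the ring of integers of an imaginary quadratic field in which $2$ splits and $3$ ramifies, such as $\Q(\sqrt{-15})$. We write $\Sha[6^\infty]$ for the sum of the $2$-primary and $3$-primary parts. The next two theorems follow from Corollary \ref{large}.

\begin{introthm}
\label{main2}
Let $E$ be an elliptic curve over a number field with $\End_{\overline{\Q}}(E)\cong\O$. Then there are a finite extension $N_1$ of that field and an elliptic curve $B/N_1$ such that, for every finite Galois extension $L/\Q$ containing $N_1$, either
\begin{enumerate}
\item $\Sha(E/L)[3]\neq0$, or
\item $\Sha(B/L)[6^\infty]$ is infinite.
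\end{enumerate}
In particular $\Sha((E\times B)/L)\neq0$ for all such $L$.
\end{introthm}

\begin{introthm}
\label{main3}
Suppose that Tate--Shafarevich groups of elliptic curves over number fields are finite, and let $E$ be as in Theorem \ref{main2}. Then for every $n$ there is a number field $N_n$ such that
$$
\dim_{\F_3}\Sha(E/L)[3]\ge 2n
$$
for every finite Galois extension $L/\Q$ containing $N_n$.
\end{introthm}

Theorems \ref{main1} and \ref{main2} are unconditional. We do not settle the question for all non-Galois extensions (see Remark \ref{nongalois}).

The proof is a parity argument. We choose $B$ over a base field $K$ so that Galois acts on $M=B[3]$ through the quaternion group of order $8$. Let $\p$ be the prime of $\O$ above $3$. The Hamilton quaternions remain a division algebra over $\O\otimes\Q$, and this forces $M$ to occur with even multiplicity in the Mordell--Weil group of $E$ modulo $\p$ (Section 2). By comparing local conditions with those of $B$, we make $M$ occur with odd multiplicity in the $\p$-Selmer group of $E$ after every extension of odd degree, unless $B$ has infinite $\Sha$ (Sections 3 and 4). Finally, a Galois extension is a $2$-extension of an extension of odd degree, and elements of order $3$ survive in $2$-extensions (Section 5).

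The comparison uses the arithmetic local constants of Mazur and Rubin \cite{MR}. Stein \cite{Stein} used a congruence with an elliptic curve of odd rank to produce Tate--Shafarevich groups of nonsquare order. For other uses of Schur indices and rationality constraints in the arithmetic of Artin twists, see \cite{BD} and \cite{DEW}.

\section{Preliminaries}
Fix an imaginary quadratic field $k$ of discriminant $D\equiv9\pmod{24}$, with ring of integers $\O$. Thus $2$ splits in $k$ and $3\O=\p^2$. Put $\phi=\sqrt D\in\O$, so that $\ord_\p(\phi)=1$. Number fields are subfields of $\overline{\Q}$, and $G_R$ is the absolute Galois group of a field $R$. Dimensions are taken over $\F_3$. We write $(\ ,\ )_v$ for the quadratic Hilbert symbol at a place $v$.

\begin{lem}
\label{base}
Let $j$ be the invariant of an elliptic curve with complex multiplication by $\O$. There are a number field $K$ and an elliptic curve $E/K$ with invariant $j$ such that
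\begin{enumerate}
\item $\End_K(E)\cong\O$,
\item $E$ has good reduction everywhere and $E[3]\subset E(K)$, and
\item $\sqrt{-1}\in K$ and $\sqrt2\notin K$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $j$ is an algebraic integer, and $k(j)$ is the Hilbert class field of $k$, which is unramified over $2$. Since $2$ splits in $k$, the reduction of $j$ at a prime above $2$ is ordinary by Deuring's criterion, hence nonzero. So $j$ and $j-1728$ are units above $2$. The curve
$$
E:\ y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
$$
has invariant $j$ and discriminant $j^2/(j-1728)^3$, so it has good reduction above $2$. Its endomorphisms are defined over $k(j)$.

Let $K=k(j,E[15],\sqrt{-1})$. The field $k(j,E[15])$ is unramified over $2$, so the ramification indices of $2$ in $K$ are at most $2$. In $\Q(\sqrt{-1},\sqrt2)$ the ramification index is $4$, so $\sqrt2\notin K$. A curve with potentially good reduction has good reduction if its $m$-torsion is unramified for some $m\ge3$ prime to the residue characteristic \cite[\S2]{ST}. Taking $m=3$ or $5$ gives (2).
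\end{proof}

We fix $K$ and $E$ as in Lemma \ref{base}. The Weil pairing shows that $\mu_3\subset K$, and we fix an identification $\mu_3\cong\F_3$. The proof also shows that $j\ne0,1728$.

\begin{defn}
Let $F$ be a number field. Let $M$ be a finite $\F_3[G_F]$-module with a perfect, alternating, equivariant pairing to $\mu_3$. Local Tate duality gives a perfect symmetric pairing on each $H^1(F_v,M)$. A subspace is \emph{Lagrangian} if it is its own orthogonal complement. A \emph{self-dual Selmer structure} $\alpha$ is a collection of Lagrangians $\alpha_v\subset H^1(F_v,M)$, equal to the unramified subgroup for almost all $v$. Put
$$
\Sel_\alpha(F):=\{c\in H^1(F,M): c_v\in\alpha_v\text{ for all }v\}.
$$
\end{defn}

\begin{thm}[Mazur--Rubin]
\label{mr}
If $\alpha$ and $\beta$ are self-dual Selmer structures, then
$$
\dim\Sel_\alpha(F)-\dim\Sel_\beta(F)\equiv\sum_v\dim\big(\alpha_v/(\alpha_v\cap\beta_v)\big)\pmod2.
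$$
\end{thm}

\begin{proof}
See \cite[Theorem 1.4]{MR}.
\end{proof}

\begin{lem}
\label{three}
If $U_1,U_2,U_3$ are Lagrangians of $H^1(F_v,M)$, then
$$
\dim(U_1\cap U_2)+\dim(U_2\cap U_3)+\dim(U_3\cap U_1)\equiv\dim U_1\pmod2.
$$
\end{lem}

\begin{proof}
The Lagrangians of a nonzero split quadratic space form two families, and $U,U'$ are in the same family exactly when $\dim(U/(U\cap U'))$ is even. See \cite[\S2]{KMR}.
\end{proof}

For an elliptic curve $B/F$, let $w(B/F)=\prod_vw(B/F_v)$ be its global root number.

\begin{thm}[Dokchitser--Dokchitser]
\label{dd}
Let $B$ be an elliptic curve over a number field $F$. If $\Sha(B/F(B[2]))[6^\infty]$ is finite, then $(-1)^{\rank\,B(F)}=w(B/F)$.
\end{thm}

\begin{proof}
See \cite[Theorem 1.2]{DD}.
\end{proof}

\begin{lem}
\label{rootnumbers}
The local root number $w(B/F_v)$ is $-1$ if $v$ is archimedean or the reduction is split multiplicative. It is $1$ if the reduction is good or nonsplit multiplicative. Suppose that $v\nmid6$ and that the reduction is additive. Let $\Delta$ be the discriminant of a model of $B$, and let $(\frac{\cdot}{v})$ be the quadratic character of the residue field.
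\begin{enumerate}
\item If the reduction is potentially multiplicative, then $w(B/F_v)=(\frac{-1}{v})$.
\item If the reduction is potentially good, then $w(B/F_v)=(\frac{-1}{v})$ when $\ord_v(\Delta)\equiv6\pmod{12}$, and $w(B/F_v)=(\frac{-2}{v})$ when $\ord_v(\Delta)\equiv\pm3\pmod{12}$.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite[Theorem 2]{Rohrlich}.
\end{proof}

\section{Selmer groups over quaternion extensions}

\begin{defn}
\label{admissible}
Let $B/K$ be an elliptic curve, with discriminant $\Delta_B$ for some model. We call $B$ \emph{admissible} if
\begin{itemize}
\item $\Delta_B$ is a cube in $K$, and
\item for every $v\mid6$, $B$ has good reduction at $v$ and $B[3]\subset B(K_v)$.
\end{itemize}
For such a curve define
$$
\eta(B):=\prod_{\substack{v\nmid6\infty\\ \ord_v(j(B))\ge0}}(2,\Delta_B)_v\in\{\pm1\}.
$$
\end{defn}

In this section and the next, $B$ is admissible and $F$ is a finite extension of $K$. We put
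$$
M=B[3],\qquad N=F(M),\qquad\Gamma=\Gal(N/F).
$$
Let $Q$ be the unique Sylow $2$-subgroup of $\mathrm{SL}(M)\cong\mathrm{SL}_2(\F_3)$. It is a quaternion group of order $8$.

\begin{lem}
\label{quaternion}
We have $\Gamma\subset Q$. Every nontrivial subgroup $\Gamma'$ of $\Gamma$ satisfies $M^{\Gamma'}=0$.
\end{lem}

\begin{proof}
For any elliptic curve over $F$ with discriminant $\Delta$, the kernel of the map $G_F\to\mathrm{GL}_2(\F_3)/Q\cong S_3$ has fixed field $F(\mu_3,\Delta^{1/3})$ \cite[\S5.3]{Serre}. This gives the first assertion. Every nontrivial subgroup of $Q$ contains $-1$, which gives the second.
\end{proof}

\begin{defn}
Fix an identification $E[\p]\cong\F_3$. For a field $R\supset K$, define
\begin{align*}
X(R)&:=H^1(R,E[\p])=\Hom(G_R,\F_3),\\
Y(R)&:=\ker\big(X(R)\to H^1(R,E)\big).
\end{align*}
Let $\Sel_\p(E/N)$ be the group of elements of $X(N)$ whose localizations lie in $Y(N_w)$ for all places $w$ of $N$.
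\end{defn}

The $3$-primary part of $E[\phi]$ is $E[\p]$. Taking $3$-primary parts in the Kummer sequence of $\phi$, we get $Y(R)\cong E(R)/\p E(R)$ and an exact sequence of $\Gamma$-modules
\begin{equation}
\label{descent}
0\to E(N)/\p E(N)\to\Sel_\p(E/N)\to\Sha(E/N)[\p]\to0.
\end{equation}

\begin{lem}
\label{ydual}
Let $R$ be a finite extension of a nonarchimedean completion of $K$. Then $Y(R)$ is its own orthogonal complement for the cup product on $X(R)$. If the residue characteristic is not $3$, then $Y(R)$ is the group of unramified characters.
\end{lem}

\begin{proof}
There is an exact sequence
$$
0\to E[\p]\xrightarrow{\ \iota\ }E[3]\xrightarrow{\ \phi\ }E[\p]\to0.
$$
The Weil pairing of $\iota(a)$ and $b$ depends only on $a$ and $\phi(b)$. It therefore defines a perfect pairing on $E[\p]$ for which $\iota$ and $\phi$ are adjoint. This pairing induces the cup product on $X(R)$, up to sign.

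Let $\kappa\subset H^1(R,E[3])$ be the Kummer image of $E(R)/3E(R)$, which is Lagrangian. By definition $Y(R)=\iota_*^{-1}(\kappa)$, so $Y(R)^\perp=\phi_*(\kappa)$. If $x\in E(R)$ and $3y=x$, then $\phi(\phi y)=(D/3)x$. Thus $\phi_*$ sends the Kummer class of $x$ to the $\phi$-Kummer class of $(D/3)x$. The integer $D/3$ is prime to $3$ and kills the prime-to-$3$ part of $E(R)/\phi E(R)$. Hence $\phi_*(\kappa)=Y(R)$.

In residue characteristic different from $3$, the group $\kappa$ is the unramified subgroup because $E$ has good reduction. The last assertion follows.
\end{proof}

Let $v$ be a place of $F$, let $w$ be a place of $N$ above it, and let $\Gamma_w=\Gal(N_w/F_v)$. Since $\Gamma$ has order prime to $3$, restriction gives isomorphisms
$$
H^1(F,M)\cong(X(N)\otimes M)^\Gamma,\qquad H^1(F_v,M)\cong(X(N_w)\otimes M)^{\Gamma_w}.
$$

\begin{defn}
\label{structures}
Let $\alpha_v\subset H^1(F_v,M)$ be the Kummer image of $B(F_v)/3B(F_v)$, so that $\Sel_\alpha(F)=\Sel_3(B/F)$. Define
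$$
\beta_v:=(Y(N_w)\otimes M)^{\Gamma_w}\subset H^1(F_v,M),\qquad\delta_v:=\dim\big(\alpha_v/(\alpha_v\cap\beta_v)\big).
$$
The subspace $\beta_v$ is independent of $w$, because $E$ is defined over $F$.
\end{defn}

\begin{lem}
\label{beta}
The collection $\beta$ is a self-dual Selmer structure, and
$$
\Sel_\beta(F)\cong(\Sel_\p(E/N)\otimes M)^\Gamma.
$$
If $v\nmid3\infty$ and $M$ is unramified at $v$, then $\beta_v$ is the unramified subgroup.
\end{lem}

\begin{proof}
The archimedean places are complex and impose no condition. At a finite place, the Tate pairing on $H^1(N_w,M)=X(N_w)\otimes M$ is the tensor product of the cup product and the Weil pairing. By Lemma \ref{ydual}, $Y(N_w)\otimes M$ is a $\Gamma_w$-stable Lagrangian. The averaging idempotent of $\Gamma_w$ is self-adjoint, so the invariants of this Lagrangian form a Lagrangian in the space of invariants. On that space the pairing is $[N_w:F_v]$ times the pairing over $F_v$. Hence $\beta_v$ is Lagrangian.

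The last assertion follows from Lemma \ref{ydual}, since $N_w/F_v$ is then unramified. Finally, an element of $X(N)\otimes M$ lies in $Y(N_w)\otimes M$ for all $w$ exactly when it lies in $\Sel_\p(E/N)\otimes M$.
\end{proof}

The next proposition replaces a bound on the Mordell--Weil rank.

\begin{prop}
\label{even}
The dimension of $\big((E(N)/\p E(N))\otimes M\big)^\Gamma$ is even.
\end{prop}

\begin{proof}
Let $\cH=\Z+\Z\mathbf{i}+\Z\mathbf{j}+\Z\mathbf{k}$ be the standard order in the Hamilton quaternions. Choose an isomorphism $\cH/3\cH\cong\End(M)$. It identifies $\{\pm1,\pm\mathbf{i},\pm\mathbf{j},\pm\mathbf{k}\}$ with $Q$. So $\Gamma$ acts on $\cH$ by left multiplication, and $\cH/3\cH\cong M\oplus M$ as a $\Gamma$-module.

Let $T$ be the torsion subgroup of $E(N)$, and put
$$
\Lambda=E(N)/T,\qquad P=(\Lambda\otimes_\Z\cH)^\Gamma.
$$
Then $P$ is a finitely generated projective $\O$-module, and right multiplication makes $P\otimes\Q$ a module over $k\otimes_\Z\cH$. This is a division algebra of dimension $4$ over $k$, because $k$ embeds in $\Q_2$ and $\Q_2\otimes\cH$ is a division algebra. Therefore the $\O$-rank of $P$ is divisible by $4$. As $|\Gamma|$ is prime to $3$, taking invariants commutes with reduction modulo $\p$, and
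$$
P/\p P\cong\big((\Lambda/\p\Lambda)\otimes M\big)^\Gamma\oplus\big((\Lambda/\p\Lambda)\otimes M\big)^\Gamma.
$$
So $((\Lambda/\p\Lambda)\otimes M)^\Gamma$ has even dimension.

Since $\Lambda$ is a projective $\O$-module, the sequence
$$
0\to T/\p T\to E(N)/\p E(N)\to\Lambda/\p\Lambda\to0
$$
is exact. The kernel and cokernel of $\phi$ on the finite module $T[3^\infty]$ have the same composition factors. Thus $T/\p T\cong E[\p]$ is the trivial $\Gamma$-module $\F_3$. It contributes $\dim M^\Gamma$, which is $0$ or $2$ by Lemma \ref{quaternion}.
\end{proof}

\begin{defn}
Put $m_B(F):=\dim\big(\Sha(E/N)[\p]\otimes M\big)^\Gamma$.
\end{defn}

\begin{cor}
\label{mparity}
We have $m_B(F)\equiv\dim\Sel_\beta(F)\pmod2$.
\end{cor}

\begin{proof}
Apply the exact functor $(\,\cdot\otimes M)^\Gamma$ to \eqref{descent}, and use Lemma \ref{beta} and Proposition \ref{even}.
\end{proof}

\section{Comparing local constants with root numbers}
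We keep the notation of Section 2 and compute the numbers $\delta_v$ of Definition \ref{structures} modulo $2$.

\begin{lem}
\label{away3}
Suppose that $v\nmid3\infty$. Then $\delta_v=1$ if $B/F_v$ has split multiplicative reduction, and $\delta_v=0$ otherwise.
\end{lem}

\begin{proof}
If $B/F_v$ has good reduction, then $\alpha_v$ and $\beta_v$ both equal the unramified subgroup.

Suppose that the reduction is additive or nonsplit multiplicative, and let $q\equiv1\pmod3$ be the order of the residue field. The identity component of the special fibre has $q$ or $q+1$ points. So $B(F_v)[3]$ injects into the group of rational components, which has order at most $4$. Hence $\Gamma_w\ne1$, and $H^0(F_v,M)=0$ by Lemma \ref{quaternion}. Local duality and the Euler characteristic formula give $H^1(F_v,M)=0$.

Suppose that the reduction is split multiplicative. The Tate parametrization gives a line $W\cong\mu_3$ in $M$. This line is fixed pointwise, so $\Gamma_w=1$ and $H^1(F_v,M)=X(F_v)\otimes M$, with $\dim X(F_v)=2$. The map $F_v^\times\to B(F_v)$ is surjective, so $\alpha_v$ is the image of $H^1(F_v,\mu_3)$. Thus $\alpha_v=X(F_v)\otimes W$ and $\alpha_v\cap\beta_v=Y(F_v)\otimes W$. Their dimensions are $2$ and $1$.
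\end{proof}

\begin{lem}
\label{at3}
If $v\mid3$, then $\delta_v$ is even.
\end{lem}

\begin{proof}
By admissibility, $G_{F_v}$ acts trivially on $M$ and $B/F_v$ has good reduction. The field $F_v$ contains $\Q_3(\sqrt{-1},\sqrt{-3})$, so
$$
r:=\dim X(F_v)=[F_v:\Q_3]+2\equiv2\pmod4.
$$
Choose a line $W\subset M$ and put $U=X(F_v)\otimes W$. This is a Lagrangian of dimension $r$. By Lemma \ref{ydual}, $U\cap\beta_v=Y(F_v)\otimes W$ has dimension $r/2$, which is odd.

Let $\psi:B\to B'=B/W$ be the quotient isogeny over $F_v$. Then
$$
U\cap\alpha_v\cong\ker\big(H^1(F_v,W)\to H^1(F_v,B)\big)\cong B'(F_v)/\psi B(F_v).
$$
Write $\psi(z)=az+\cdots$ for the induced map on the formal groups of minimal models, and let $q$ be the order of the residue field. Both curves have good reduction, so Schaefer's formula \cite[Lemma 3.8]{Schaefer} reads
$$
|B'(F_v)/\psi B(F_v)|=|B(F_v)[\psi]|\cdot q^{\ord_v(a)}=3\,q^{\ord_v(a)}.
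$$
The series $\psi(z)$ has nonzero reduction. Its zeros in the open unit disc are simple, and they are the parameters $z(S)$ of the points $S\in W$ in the kernel of reduction. By Weierstrass preparation, $\ord_v(a)$ is the sum of $\ord_v(z(S))$ over the nonzero such $S$. Either there are none, or there are two, $S$ and $-S$. In the second case their parameters lie in $F_v$ and have equal valuations. So $\ord_v(a)$ is even, and $\dim(U\cap\alpha_v)$ is odd.

Lemma \ref{three} now shows that $\dim(\alpha_v\cap\beta_v)\equiv r\pmod 2$, so $\delta_v$ is even.
\end{proof}

\begin{prop}
\label{local}
For every finite place $v$ of $F$,
$$
(-1)^{\delta_v}w(B/F_v)=
\begin{cases}
(2,\Delta_B)_v&\text{if $v\nmid6$ and $\ord_v(j(B))\ge0$,}\\
1&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
We use Lemmas \ref{rootnumbers}, \ref{away3} and \ref{at3}, and the fact that $-1$ is a square in $F$. If $v\mid6$, the reduction is good and both factors on the left are $1$. If $v\nmid6$ and $\ord_v(j(B))<0$, both factors are $-1$ for split multiplicative reduction, and both are $1$ otherwise.

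In the remaining case $\delta_v=0$, and $\ord_v(\Delta_B)$ is divisible by $3$. The root number is $1$ when $\ord_v(\Delta_B)$ is even, and $(\frac2v)$ when it is odd. In both cases it equals $(2,\Delta_B)_v$.
\end{proof}

\begin{thm}
\label{formula}
Let $B$ be admissible and let $F/K$ be any finite extension. Then
$$
(-1)^{m_B(F)}=(-1)^{\dim\Sel_3(B/F)}\,w(B/F)\,\eta(B)^{[F:K]}.
$$
If moreover $\Sha(B/F(B[2]))[6^\infty]$ is finite, then
$$
(-1)^{m_B(F)}=\eta(B)^{[F:K]}.
$$
\end{thm}

\begin{proof}
By Corollary \ref{mparity} and Theorem \ref{mr},
$$
m_B(F)\equiv\dim\Sel_3(B/F)+\sum_v\delta_v\pmod2.
$$
The field $F$ contains $\Q(\sqrt{-1},\sqrt{-3})$. It therefore has an even number of archimedean places, all complex, and $\delta_v=0$ at each of them. For a finite place $u$ of $K$, we have
$$
\prod_{v\mid u}(2,\Delta_B)_v=\prod_{v\mid u}(2,\Delta_B)_u^{[F_v:K_u]}=(2,\Delta_B)_u^{[F:K]}.
$$
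So Proposition \ref{local} gives $(-1)^{\sum_v\delta_v}w(B/F)=\eta(B)^{[F:K]}$, and the first assertion follows.

For a finite Galois extension $F'/F$, the kernel of $\Sha(B/F)\to\Sha(B/F')$ lies in $H^1(\Gal(F'/F),B(F'))$, which is finite by the Mordell--Weil theorem. Under the additional hypothesis, $\Sha(B/F)[3^\infty]$ is therefore finite. Then $\dim\Sha(B/F)[3]$ is even by Cassels' theorem \cite{Cassels}. Also $\dim B(F)[3]$ is even by Lemma \ref{quaternion}. Hence $\dim\Sel_3(B/F)\equiv\rank\,B(F)\pmod2$, and Theorem \ref{dd} gives the second assertion.
\end{proof}

\section{Making the sign negative}
In this section we place $E$ in a one-parameter family of curves whose discriminants are cubes. We then change $\eta$ by allowing the parameter to have a pole at one suitably chosen prime.

Since $E[3]\subset E(K)$, the discriminant of $E$ is a cube in $K$ (see the proof of Lemma \ref{quaternion}). Hence $j(E)=1728t_0^3$ for some $t_0\in K$ with $t_0^3\ne0,1$. For $d\in K^\times$ and $t\in K$ with $t^3\ne1$, consider the curve
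\begin{equation}
\label{family}
B_t:\ y^2=x^3-3d^2t(t^3-1)x+2d^3(t^3-1)^2.
\end{equation}
Its discriminant and invariant are
$$
\Delta_t=\big(12d^2(t^3-1)\big)^3,\qquad j(B_t)=1728t^3.
$$
Changing $d$ gives all the quadratic twists of $B_t$. As $j(E)\ne0,1728$, we can fix $d$ so that $B_{t_0}\cong E$ over $K$.

\begin{prop}
\label{negative}
Let $\fr\nmid6$ be a prime of $K$. There is an admissible curve $B/K$ such that $\eta(B)=-1$ and $B[3]$ is ramified at $\fr$.
\end{prop}

\begin{proof}
Since $\sqrt2\notin K$, Chebotarev's theorem gives a prime $\q\nmid6\fr$ that is inert in $K(\sqrt2)$. For $v\mid6$, the following conditions hold for all $t$ in some $v$-adic neighbourhood of $t_0$:
\begin{enumerate}
\item $B_t$ has good reduction at $v$,
\item $B_t[3]\subset B_t(K_v)$, and
\item $\Delta_t/\Delta_{t_0}$ is a square in $K_v$.
\end{enumerate}
For (1), use the change of coordinates that gives an integral model of $B_{t_0}$ with unit discriminant. For (2), apply the implicit function theorem to the $3$-torsion of the family, which is finite \'etale over the parameter space. Condition (3) holds because the squares are open in $K_v^\times$.

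By strong approximation, choose $t\in K$ such that
\begin{itemize}
\item (1), (2) and (3) hold at every $v\mid6$,
\item $\ord_\q(t)=-1$ and $\ord_\fr(t-1)=1$, and
\item $\ord_v(t)\ge0$ at all other primes $v\nmid6$.
\end{itemize}
Then $B=B_t$ is admissible, and $\q$ is the only prime at which $j(B)$ is not integral. By Hilbert reciprocity and (3),
$$
\eta(B)=(2,\Delta_t)_\q\prod_{v\mid6}(2,\Delta_t)_v=(2,\Delta_t)_\q\prod_{v\mid6}(2,\Delta_{t_0})_v.
$$
The curve $E$ has good reduction everywhere, so $\Delta_{t_0}$ has even valuation at every prime. Thus $(2,\Delta_{t_0})_v=1$ for $v\nmid6$, and reciprocity shows that the last product is $1$. On the other hand, $\ord_\q(\Delta_t)=6\,\ord_\q(d)-9$ is odd and $2$ is not a square modulo $\q$. So $\eta(B)=-1$.

Finally, $\ord_\fr(\Delta_t)=6\,\ord_\fr(d)+3$ is odd, so $B$ has bad but potentially good reduction at $\fr$. By the criterion used in Lemma \ref{base}, $B[3]$ is ramified there.
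\end{proof}

\section{Passing to Galois extensions}

\begin{thm}
\label{galois}
Let $B_1,\dots,B_n$ be admissible curves with $\eta(B_i)=-1$, such that the $G_K$-modules $B_i[3]$ are pairwise nonisomorphic. Let $L/K$ be a finite Galois extension containing all the fields $K(B_i[6])$. If $\Sha(B_i/L)[6^\infty]$ is finite for every $i$, then
$$
\dim\Sha(E/L)[3]\ge2n.
$$
\end{thm}

\begin{proof}
Let $H$ be a Sylow $2$-subgroup of $\Gal(L/K)$, and let $F=L^H$. Then $[F:K]$ is odd. Put $M_i=B_i[3]$ and $\Gamma_i=\Gal(F(M_i)/F)$.

The field $F(B_i[2])$ lies in $L$, so $\Sha(B_i/F(B_i[2]))[6^\infty]$ is finite by the restriction argument in the proof of Theorem \ref{formula}. That theorem shows that
$$
V_i:=\big(\Sha(E/F(M_i))[\p]\otimes M_i\big)^{\Gamma_i}
$$
has odd dimension.

We claim that $\Gamma_i$ is the whole quaternion group. Otherwise it would lie in a cyclic group generated by an element of $\mathrm{SL}(M_i)$ with square $-1$. This element would make $V_i$ a vector space over $\F_9$, which is impossible in odd dimension. It follows that $M_i$ is a simple $\Gamma_i$-module. It is self-dual by the Weil pairing, and $V_i\ne0$. Hence $\Sha(E/F(M_i))[\p]$ contains a copy of $M_i$.

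The degree $[L:F(M_i)]$ is a power of $2$, so restriction is an $H$-equivariant injection
$$
\Sha(E/F(M_i))[3]\hookrightarrow\Sha(E/L)[3].
$$
Thus $\Sha(E/L)[3]$ contains each of the simple $H$-modules $M_i$. The group $H$ maps onto the $2$-group $\Gal(K(M_1,\dots,M_n)/K)$, so these modules are pairwise nonisomorphic. Their sum is therefore direct, and it has dimension $2n$.
\end{proof}

\begin{cor}
\label{large}
For every $n\ge1$ there are elliptic curves $B_1,\dots,B_n$ over $K$ and a finite extension $N_n/K$ with the following property. If $L/K$ is a finite Galois extension containing $N_n$, then either $\dim\Sha(E/L)[3]\ge2n$, or $\Sha(B_i/L)[6^\infty]$ is infinite for some $i$.
\end{cor}

\begin{proof}
Choose the curves successively by Proposition \ref{negative}. At the $i$-th step, take $\fr$ to be a prime at which $B_1[3],\dots,B_{i-1}[3]$ are unramified. Now put $N_n=K(B_1[6],\dots,B_n[6])$ and apply Theorem \ref{galois}.
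\end{proof}

Every elliptic curve with complex multiplication by $\O$ becomes isomorphic, over a finite extension, to the curve of Lemma \ref{base} with the same invariant. After enlarging $N_n$ to contain such an extension, we obtain Theorems \ref{main2} and \ref{main3}. The next corollary is Theorem \ref{main1}.

\begin{cor}
\label{weil}
Let $B$ be an admissible curve with $\eta(B)=-1$. Put $N_1=K(B[6])$ and
$$
A=\Res_{N_1/\Q}(E\times B).
$$
Then $\Sha(A/L)[6]\ne0$ for every finite Galois extension $L/\Q$.
\end{cor}

\begin{proof}
The extension $N_1L/K$ is Galois and contains $K(B[6])$. By Theorem \ref{galois} with $n=1$, one of the groups $\Sha(E/N_1L)[3]$ and $\Sha(B/N_1L)[6]$ is nonzero. The field $N_1L$ is a factor of the algebra $N_1\otimes_\Q L$, so $\Res_{N_1L/L}(E\times B)$ is a direct factor of $A$ over $L$. By Shapiro's lemma, applied globally and locally, $\Sha(E/N_1L)\oplus\Sha(B/N_1L)$ is a direct summand of $\Sha(A/L)$.
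\end{proof}

\begin{rem}
Theorem \ref{main1} remains true when $\Q$ is replaced by a number field $K'$ in which some prime above $2$ has odd ramification index. Indeed, $KK'$ has a prime above $2$ whose ramification index is not divisible by $4$. So $KK'$ still has the properties in Lemma \ref{base}, and we may run the construction over $KK'$ and take the Weil restriction to $K'$.
\end{rem}

\begin{rem}
\label{nongalois}
For $n=1$, the Galois hypothesis is needed only to find the field $F$. Let $B$ be admissible with $\eta(B)=-1$. The argument gives $\Sha((E\times B)/L)[6]\ne0$ whenever there is an extension $F/K$ of odd degree such that $F(B[6])\subset L$ and $3\nmid[L:F(B[3])]$. Such an $F$ need not exist in general. We do not know whether there is an abelian variety over a number field whose Tate--Shafarevich group is nonzero over every finite extension.
\end{rem}

\begin{thebibliography}{99}

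\bibitem{BD} M. Bisatt and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer conjecture and Schur indices}, Bull. Lond. Math. Soc. 50 (2018), 1027--1034.

\bibitem{Cassels} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. 211 (1962), 95--112.

\bibitem{CS} P. L. Clark and S. Sharif, \emph{Period, index and potential $\Sha$}, Algebra Number Theory 4 (2010), 151--174.

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. Reine Angew. Math. 658 (2011), 39--64.

\bibitem{DDtowers} T. Dokchitser and V. Dokchitser, \emph{Growth of $\Sha$ in towers for isogenous curves}, Compos. Math. 151 (2015), 1981--2005.

\bibitem{DEW} V. Dokchitser, R. Evans and H. Wiersema, \emph{On a BSD-type formula for $L$-values of Artin twists of elliptic curves}, J. Reine Angew. Math. 773 (2021), 199--230.

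\bibitem{GS} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{growth} \emph{Growth of Tate--Shafarevich groups under quadratic twists}, preprint (2026), arXiv:2612.30264.

\bibitem{KMR} Z. Klagsbrun, B. Mazur and K. Rubin, \emph{Disparity in Selmer ranks of quadratic twists of elliptic curves}, Ann. of Math. (2) 178 (2013), 287--320.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. (2) 166 (2007), 579--612.

\bibitem{OX} Y. Ouyang and J. Xie, \emph{The growth of Tate--Shafarevich groups in cyclic extensions}, Compos. Math. 158 (2022), 2014--2032.

\bibitem{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2) 150 (1999), 1109--1149.

\bibitem{Rohrlich} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers}, Compositio Math. 100 (1996), 311--349.

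\bibitem{Schaefer} E. F. Schaefer, \emph{Class groups and Selmer groups}, J. Number Theory 56 (1996), 79--114.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) 88 (1968), 492--517.

\bibitem{Stein} W. A. Stein, \emph{Shafarevich--Tate groups of nonsquare order}, in Modular Curves and Abelian Varieties, Progr. Math. 224, Birkh\"auser, 2004, 277--289.

\end{thebibliography}

\end{document}
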